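\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{teo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{oss}[lemma]{Remark}
\newtheorem{quest}[lemma]{Question}

\newcommand{\Vol}{{\rm Vol}}
\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\matR}{\mathbb{R}}
\newcommand{\matH}{\mathbb{H}}

\title[Dodecahedral and octahedral manifolds embed geodesically]
{A short proof that dodecahedral and octahedral manifolds embed geodesically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Martelli's theorem that a finite-volume hyperbolic 3-manifold $M$ made of regular right-angled dodecahedra, or of regular ideal octahedra, is a totally geodesic hypersurface in a connected orientable finite-volume hyperbolic 4-manifold $W$ made of 120-cells or 24-cells. A single formula defines $W$, whether or not $M$ is compact, connected, or orientable.

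The cells of $M$ no longer need to be embedded. For connected $M$, the bound on $\Vol(W)/\Vol(M)$ drops from $2^{49}$ to $2^{14}$.
\end{abstract}

\maketitle

\section*{Introduction}

All hyperbolic manifolds in this note are complete and have finite volume. A hyperbolic 3-manifold, possibly disconnected or non-orientable, \emph{embeds geodesically} if it is isometric to a properly embedded totally geodesic hypersurface of a connected orientable hyperbolic 4-manifold.

\begin{quest}
Which hyperbolic 3-manifolds embed geodesically?
\end{quest}

Martelli \cite{M} found two large families. Call a hyperbolic 3-manifold \emph{dodecahedral} if it is obtained from finitely many regular right-angled dodecahedra by pairing their faces isometrically, and \emph{octahedral} if it is obtained in this way from regular ideal octahedra. The polyhedra are its \emph{cells}. Martelli's theorem concerns the \emph{nice} ones, in which the dodecahedra are embedded, or no octahedron is glued to itself along a face. We reprove it without this assumption.

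\begin{teo} \label{finite:teo}
Let $M$ be a dodecahedral or an octahedral manifold, not necessarily connected or orientable. Then $M$ embeds geodesically in a connected orientable hyperbolic 4-manifold $W$, tessellated by right-angled 120-cells in the first case and by ideal right-angled 24-cells in the second.
\end{teo}

The construction also controls the size of $W$.

\begin{teo} \label{explicit:teo}
Suppose that $M$ is connected, or that each of its components has at least two cells. If $M$ has $n$ cells, then $W$ can be chosen with at most $2^9n$ cells in the dodecahedral case and $2^5n$ cells in the octahedral case. Correspondingly,
$$\Vol(W) \leq 13\cdot 2^{10}\cdot \Vol(M) \qquad \text{or} \qquad \Vol(W)\leq 115\cdot \Vol(M).$$
\end{teo}

Every nice manifold satisfies this hypothesis. The constants obtained in \cite{M}, for connected nice manifolds, are $13\cdot 2^{45}$ and $1844$.

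We know of two earlier approaches. Martelli thickens $M$ to a 4-manifold with corners and closes it up by coloring its facets. To find the coloring he determines the shapes of these facets, by examining the layers of the 120-cell and then those of the 24-cell. The second approach is arithmetic, and is due to Kolpakov, Reid, and Slavich \cite{KRS}; see also \cite[Theorem 2.2]{KRiS} and the introduction of \cite{BFS}. It embeds a much wider class of connected manifolds, and niceness plays no role in it. It relies, however, on the deep separability theorem of \cite{BHW}, and gives no volume estimate.

Our idea is to color the polytope, once and symmetrically, so that there is no manifold with corners to examine. We write $M=(\matH^3\times X)/G$, where the finite set $X$ records how the cells are glued, and we take for $W$ a component of
$$(\matH^4\times X\times V)/\Lambda^+.$$
Here $\Lambda^+$ is a lattice and $V$ is a finite vector space of colors, and both depend only on the polytope. The main thing to check is that $\Lambda^+$ acts freely.

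The ingredients have the following sources. Standing a polytope on each cell, and using the opposite facets to join components, are ideas from \cite{M}. Colorings go back to Vesnin \cite{V} and to Davis and Januszkiewicz \cite{DJ}; they are extended from a facet to a polytope in \cite{KMT}, and symmetries acting linearly on colors appear in \cite{KS}. Everitt \cite{E} builds hyperbolic manifolds from actions of Coxeter groups on finite sets, and Everitt and Howlett \cite{EH} remove torsion using the lattices of root systems modulo 2. Our action on $X$ is a variant of the standard retraction of a right-angled Coxeter group onto the subgroup spanned by some of its generators; compare \cite{LR, CK}.

Section \ref{proof:section} contains the proofs, and Section \ref{comments:section} a corollary and two remarks.

\section{Reflection groups acting on finite sets} \label{proof:section}

\subsection{Reflection groups}
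Let $P\subset\matH^4$ be the regular right-angled 120-cell if $M$ is dodecahedral, and the regular ideal 24-cell if $M$ is octahedral. Since $P$ is right-angled, the facets through any point of $P$ are pairwise adjacent, and there are at most four of them. (Ideal vertices are not points of $P$.)

Fix a facet $D$, the \emph{bottom}, and let $\matH^3\subset \matH^4$ be its hyperplane. The facets adjacent to $D$ are the \emph{sides}. The facet $T$ opposite to $D$ is the \emph{top}; it meets neither the bottom nor the sides. All the other facets are \emph{ordinary}. Let $S$ be the group of symmetries of $P$ that preserve $D$. It preserves these four types, and since $P$ is regular it restricts to the full symmetry group of $D$.

Let $R$ be the group generated by the reflections $r_F$ in the facets $F$ of $P$. We use the basic theorem on reflection groups, see \cite[Chapter 6]{D}:
\begin{itemize}
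\item $R$ is discrete, and acts simply transitively on the tiles of a tessellation of $\matH^4$, one of which is $P$;
\item $R$ is presented by the relations $r_F^2=1$, and $r_Fr_{F'}=r_{F'}r_F$ for adjacent $F,F'$;
\item if $r\in R$ and both $p$ and $rp$ lie in $P$, then $rp=p$ and $r$ is the product $r_J=\prod_{F\in J}r_F$ over some set $J$ of facets containing $p$.
\end{itemize}
Since $sr_Fs^{-1}=r_{sF}$ for $s\in S$, the groups $R$ and $S$ generate a discrete group $\Lambda=R\rtimes S$. Let $\Lambda^+$ be its orientation-preserving subgroup. Writing $g\in\Lambda$ as $rs$ and applying the last property to the point $sp$, we get:
\begin{itemize}
\item[$(*)$] if $g\in \Lambda$ and both $p$ and $gp$ lie in $P$, then $g=r_Js$, where $s\in S$ and all the facets in $J$ contain $gp$.
\end{itemize}

Let $G<\Lambda$ be generated by $S$ and by the reflections in the sides. It preserves $\matH^3$ and each of the two half-spaces it bounds, so it acts faithfully on $\matH^3$. There it is generated by the symmetries of $D$ and the reflections in the faces of $D$.

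\begin{lemma} \label{X:lemma}
There is a finite $G$-set $X$ such that the diagonal action of $G$ on $\matH^3\times X$ is free and $M=(\matH^3\times X)/G$. The group $S$ acts freely on $X$. The $S$-orbits in $X$ correspond to the cells of $M$, and the $G$-orbits to its components.
\end{lemma}
\begin{proof}
Lift the cells of a component $M_i$ to a tessellation of $\matH^3$ having $D$ as a tile. By regularity, two tiles that share a face are mirror images, so the symmetry group of this tessellation is $G$. The deck group $\Gamma_i$ of $M_i$ is therefore a finite-index subgroup of $G$ that acts freely on $\matH^3$. Take $X=\bigsqcup_i G/\Gamma_i$. The group $S$ acts freely on $X$ because it fixes the center of $D$, and its orbits correspond to the cells because it is the stabilizer of $D$ in $G$.
\end{proof}

To join the components of $M$ we use an involution $\sigma$ of $X$ such that
\begin{itemize}
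\item[(a)] $\sigma$ commutes with $S$;
\item[(b)] if $\sigma x$ lies in the $S$-orbit of $x$, then $\sigma x=x$;
\item[(c)] $G$ and $\sigma$ together act transitively on $X$.
\end{itemize}
If $M$ is connected, the identity will do. In general, choose some disjoint pairs of distinct cells, represented by $x_j,y_j\in X$, and let $\sigma$ exchange $sx_j$ with $sy_j$ for all $s\in S$ and fix everything else. Then (a) and (b) hold, and so does (c) if the pairs link all the components $M_1,\ldots,M_m$ together. When every component has at least two cells, we pair a cell of $M_j$ with a cell of $M_{j+1}$ for $j=1,\ldots,m-1$.

In the remaining case, which does not occur in Theorem \ref{explicit:teo}, we first add to $M$ a component with at least $m$ cells and link it to each $M_j$. A large finite cover of $M_1$ serves, and exists because $\pi_1(M_1)$ is infinite and, like every finitely generated linear group, residually finite. It is of course enough to embed the enlarged manifold.

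\subsection{Colorings}
The next lemma involves only the polytope.

\begin{lemma} \label{colors:lemma}
There are a $\matZ_2$-vector space $V$ with a linear action of $S$, and a \emph{color} $c_F\in V$ for each facet $F$, such that $c_{sF}=sc_F$ for all $s\in S$, and the colors of any non-empty set of facets with a common point have non-zero sum. We may take $\dim V\leq 8$ for the 120-cell and $\dim V\leq 4$ for the 24-cell.
\end{lemma}

Only Theorem \ref{explicit:teo} needs the last sentence. For Theorem \ref{finite:teo} one can let the $c_F$ be a basis of $V$ and skip the proof.

\begin{proof}
Center $P$ at the origin of the Klein model, so that $S$ acts orthogonally on $\matR^4$, and let $u_F$ be the Euclidean outer unit normal of $F$. Put $\tau=1$ for the 24-cell and $\tau=(1+\sqrt5)/2$ for the 120-cell. In the usual coordinates \cite{C}, the normals of the 24-cell are $\pm e_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$. Those of the 120-cell are the same vectors, together with the even permutations of $\frac12(\pm\tau,\pm1,\pm(\tau-1),0)$. In both cases $2\langle u_F,u_{F'}\rangle$ always lies in $\matZ[\tau]$, and it equals $\tau$ when $F$ and $F'$ are adjacent.

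Let $L\subset\frac12\matZ[\tau]^4$ be the additive group generated by the normals. It is $S$-invariant, of rank at most $8$ for the 120-cell and $4$ for the 24-cell. Set $V=L/2L$ and let $c_F$ be the class of $u_F$. The vectors of $L$ have squared length in $\matZ[\tau]$, so those of $2L$ have squared length in $4\matZ[\tau]$. On the other hand, the sum of the normals of $k=1,2,3,4$ pairwise adjacent facets has squared length $k+\binom k2\tau$, that is
$$1,\qquad 2+\tau,\qquad 3+3\tau,\qquad 4+6\tau.$$
For either value of $\tau$, none of these numbers lies in $4\matZ[\tau]$.
\end{proof}

We now let $\Lambda$ act on both $X$ and $V$. The subgroup $S$ already does. The reflection $r_F$ acts on $x\in X$ and $v\in V$ according to the type of $F$:
$$
\begin{array}{c|cccc}
 & \text{bottom} & \text{side} & \text{top} & \text{ordinary}\\
\hline
x\mapsto & x & r_Fx & \sigma x & x\\
v\mapsto & v & v & v & v+c_F
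\end{array}
$$
Here $r_Fx$ refers to the given action of $G$. The relations of $\Lambda$ are satisfied. Indeed, each of these maps squares to the identity. On $V$ they all commute. On $X$, two adjacent facets can both act non-trivially only if both are sides, and then their reflections commute in $G$. Finally, $sr_Fs^{-1}=r_{sF}$ is respected on $X$ because $X$ is a $G$-set and (a) holds, and on $V$ because $c_{sF}=sc_F$.

The action of $\Lambda$ on $X$ extends that of $G$, and $G$ fixes $0\in V$.

\begin{prop} \label{free:prop}
The diagonal action of $\Lambda^+$ on $\matH^4\times X\times V$ is free.
\end{prop}
\begin{proof}
Let $g\in\Lambda^+$ fix $(p,x,v)$. After a conjugation in $\Lambda$ we have $p\in P$. By $(*)$ we can write $g=r_Js$, where all the facets in $J$ contain $p$. We claim that $g=r_K$, where $K$ is obtained from $J$ by removing the sides.

Suppose that $T\notin J$. Then $r_K$ fixes $p$ and $x$, and hence so does $h=r_Kg=r_{J\setminus K}\,s$. As $h$ lies in $G$, it also fixes the orthogonal projection of $p$ to $\matH^3$. Since $G$ acts freely on $\matH^3\times X$, we get $h=1$.

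Suppose that $T\in J$. Then $J$ contains no side, so $K=J$ and $x=gx=\sigma(sx)$. By (b) this gives $x=sx$, so $s=1$. The claim is proved.

Thus $g$ translates $V$ by the sum of the colors of the ordinary facets in $K$. Since $g$ fixes $v$, Lemma \ref{colors:lemma} shows that there are none. The top and the bottom are disjoint, so $g$ is one of $1$, $r_D$, $r_T$. Only the identity preserves orientation.
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{finite:teo}]
The group $\Lambda^+$ is an orientation-preserving lattice and $X\times V$ is finite. By Proposition \ref{free:prop}, the quotient
$$N=(\matH^4\times X\times V)/\Lambda^+$$
is an orientable hyperbolic 4-manifold, complete and of finite volume. An element that preserves a tile $rP\times\{(x,v)\}$ fixes its center, so $\Lambda^+$ permutes the tiles freely and $N$ is tessellated by copies of $P$.

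Consider the map
$$f\colon M=(\matH^3\times X)/G\longrightarrow N,\qquad [q,x]\longmapsto [q,x,0].$$
It is well defined: if $g\in G$, then both $g$ and $r_Dg$ send $(q,x,0)$ to $(gq,gx,0)$, and one of the two lies in $\Lambda^+$. It is a totally geodesic isometric immersion. It is also proper, since it maps each of the finitely many cells of $M$ onto a three-dimensional face of the tessellation.

To see that $f$ is injective, note that every point of $M$ is represented in $D\times X$. Suppose that $g\in\Lambda^+$ sends $(q,x,0)$ to $(q',x',0)$, with $q,q'\in D$. Only the bottom and the sides can contain $q'$, so $(*)$ gives $g=h$ or $g=r_Dh$ with $h\in G$. In both cases $h(q,x)=(q',x')$, as required.

Finally, by (c) the group generated by $G$ and $r_T$ is transitive on $X\times\{0\}$. Composing with $r_D$ when necessary, we see that $X\times\{0\}$ lies in a single $\Lambda^+$-orbit. Hence $f(M)$ is contained in a single component $W$ of $N$.
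\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit:teo}]
No component was added to $M$, so $|X|=n|S|$. The group $R\cap\Lambda^+$ has $2|X||V|$ orbits of tiles, and it has index $|S|$ in $\Lambda^+$. Therefore $N$ has $2n|V|$ cells, and Lemma \ref{colors:lemma} gives the bounds $2^9n$ and $2^5n$ for $W\subset N$.

The 120-cell and the dodecahedron have volumes $34\pi^2/3$ and $4.3062\ldots$, whose ratio is less than $26$. The 24-cell and the octahedron have volumes $4\pi^2/3$ and $3.6638\ldots$, whose ratio is less than $3.592$. We conclude because $26\cdot2^9=13\cdot2^{10}$ and $3.592\cdot 2^5<115$.
\end{proof}

\section{Comments} \label{comments:section}

An orientable hyperbolic 3-manifold \emph{bounds geometrically} if it is the whole totally geodesic boundary of an orientable hyperbolic 4-manifold, possibly disconnected. The cutting argument of \cite{M} now applies to manifolds that are not nice.

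\begin{cor}
Let $M$ be an orientable dodecahedral or octahedral manifold. Then $M\sqcup M$ bounds geometrically. So does $M$, if it has an orientation-reversing isometric involution without fixed points.
\end{cor}
\begin{proof}
Both $M$ and $W$ are orientable, so $M$ is two-sided and cutting along it creates two boundary copies of $M$. The involution, if there is one, can be used to glue one copy to itself, and the result is still orientable.
\end{proof}

\begin{oss}
Here is why niceness has disappeared. For connected orientable $M$, the orbifold $(\matH^4\times X)/\Lambda$ is the manifold with corners that Martelli obtains by standing one copy of $P$ on each cell, with mirrors on its facets. If one of these facets is adjacent to itself, no coloring in the usual sense exists. Our colors take values in a flat bundle with fiber $V$, whose monodromy is the composition $\pi_1(M)\to G\to S\to {\rm GL}(V)$. A facet may thus come back to meet itself with a different color.
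\end{oss}

\begin{oss}
The octahedral constant improves if we treat the 24-cell separately. The relation $\langle u_F,u_{F'}\rangle\in\matZ$ divides its facets into three classes. These are permuted by $S$, and adjacent facets lie in different classes. Color the classes with the three non-zero vectors of $V=\matZ_2^2$, every permutation of which is linear. The only new possibility in the proof of Proposition \ref{free:prop} is that $K$ consists of three ordinary facets, and then $r_K$ reverses orientation. So the action is still free, and $W$ has at most $8n$ cells. For instance the Whitehead link complement, which has one cell and is not nice, embeds geodesically in a manifold made of at most eight ideal 24-cells.
\end{oss}

\end{document}
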